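\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}_v}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title{A short proof of well-posedness for degenerate McKean--Vlasov equations with drift in anisotropic negative Besov spaces}
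\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Issoglio, Pagliarani, Russo and Trevisani proved existence and uniqueness in law for a McKean--Vlasov SDE with degenerate noise whose drift is a function of the density times a Besov distribution of order $-\beta>-1/2$. We give a short, self-contained proof of their theorem. One fixed-point lemma solves all the PDEs involved, and its Picard iterates provide the link with the SDE. The proof needs no Zvonkin transformation, no superposition principle and no regularity theory for hypoelliptic operators with variable coefficients. The required Schauder estimate is proved by scaling.
\end{abstract}

\tableofcontents

\section{Introduction and preliminaries}

\subsection{Statement of the problem}

Fix $T>0$ and integers $0<d\le N$, and write $z=(v,x)\in\R^d\times\R^{N-d}$. We consider the equation
\begin{equation}\label{eq:mkv}
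\begin{cases}
dZ_t=BZ_t\,dt+\sigma\big(F(u_t(Z_t))\,b_t(Z_t)\,dt+dW_t\big),\\
\operatorname{Law}(Z_t)=u_t(z)\,dz,\qquad u_0=u^0 .
\end{cases}
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, $B$ is a constant $N\times N$ matrix, $\sigma v=(v,0)$, $F$ maps $\R$ to $\R^{d\times m}$, and $b_t$ is an $\R^m$-valued distribution. The basic example is $N=2d$ and $B(v,x)=(0,v)$. It describes a particle driven by a rough force whose strength depends on the local density in phase space.

Since $b_t(Z_t)$ has no pointwise meaning, \eqref{eq:mkv} is read as a martingale problem. Set
\[
\A:=\tfrac12\Delta_v+Bz\cdot\nabla_z,\qquad \K:=\partial_t+\A ,
\]
and let $\A'$ be the formal adjoint of $\A$. The test functions of the martingale problem solve the backward Kolmogorov equation
\begin{equation}\label{eq:back}
\K w+a\cdot\nabla_v w=g,\qquad w_T=\ell,
\end{equation}
with $a=F(u)b$. The density is expected to solve the Fokker--Planck equation
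\begin{equation}\label{eq:fp}
\partial_t u=\A'u-\dv\big(\tilde F(u)\,b\big),\qquad u_0=u^0,\qquad\text{where }\tilde F(s):=sF(s).
\end{equation}

Issoglio, Pagliarani, Russo and Trevisani \cite[Theorem 1.6]{IPRT} showed that this martingale problem is well posed. Our aim is a much shorter proof of their theorem. We use no result of \cite{IPRT}. Apart from elementary Fourier and functional analysis, we rely only on It\^o's formula, the Burkholder--Davis--Gundy inequality and Kolmogorov's tightness criterion.

\subsection{Literature review}

Multidimensional SDEs with a drift of regularity $-\beta>-1/2$ were treated in \cite{FIR}. Rougher drifts were considered in \cite{DD,CC}, and stable noise in \cite{CM,KP}. For non-degenerate noise, equation \eqref{eq:mkv} was solved by Issoglio and Russo \cite{IR}; a non-local variant appears in \cite{BIR}.

In the kinetic case $N=2d$, distributional drifts are studied in \cite{HZZZ,CHZ}. Menozzi and Pagliarani \cite{MP} allow multiplicative noise and obtain heat kernel bounds, for equations without dependence on the law. Distributional interaction kernels are the subject of \cite{Bah}, and the notes \cite{Pag} treat density-dependent kinetic equations whose drift is a function. For \eqref{eq:mkv} itself, the only proof we know is that of \cite{IPRT}.

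Several ideas below are borrowed.
\begin{itemize}
\item The notion of solution, the plan of solving \eqref{eq:fp} first and then freezing the drift, and the use of exponentially weighted norms come from \cite{IR,IPRT}.
\item Proving tightness through a backward equation with variable terminal time is a known device; see \cite{DD,CC,KP} and, for kinetic equations, \cite{HZZZ,CHZ}.
\item The uniqueness argument is a direct form of the induction in \cite[Theorem 4.4.2]{EK}. Identifying a density by iterating Duhamel's formula is the classical parametrix idea.
\item The Schauder estimate is proved by frequency localization, as in \cite{ZZ} and \cite[Appendix B]{IPRT}. We shorten that argument with the rescaling of $B$ from \cite{LP} and the multiplier bound from \cite[Lemma 2.4]{BCD}.
\end{itemize}
Our contribution is an arrangement of these ideas in which nothing further is needed.

\subsection{Setting and main result}

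\begin{assumption}\label{ass:B}
There is a splitting $z=(z_0,\dots,z_r)$, with $z_i\in\R^{d_i}$ and $z_0=v$, in which the blocks $B_{ij}\in\R^{d_i\times d_j}$ of $B$ vanish for $i>j+1$, and $B_{i,i-1}$ has rank $d_i$ for $1\le i\le r$.
\end{assumption}

By \cite{LP}, this is the hypoellipticity of $\K$ written in suitable coordinates. These are the coordinates in which \cite{IPRT} defines the function spaces. We use the following notation, componentwise for vectors and matrices.
\begin{itemize}
\item $\Sc$ is the Schwartz space on $\R^N$, and $\pair{\cdot}{\cdot}$ is its pairing with $\Sc'$.
\item $\C_b$ is the space of bounded continuous functions, with norm $\|\cdot\|_\infty$.
\item $C_TU$ is the space of continuous maps $[0,T]\to U$.
\item $\C_B^\gamma$ is the anisotropic Besov space of Section \ref{sec:besov}, with norm $\|\cdot\|_\gamma$.
\item $\X^\gamma$ is the space of maps $f:[0,T]\to\C_B^\gamma$ such that $\|f\|_{T,\gamma}:=\sup_t\|f_t\|_\gamma<\infty$ and $t\mapsto\pair{f_t}{\varphi}$ is continuous for every $\varphi\in\Sc$.
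\item $\Y^\gamma:=\X^\gamma\cap C_T\C_b$ for $\gamma>0$. This is the class written $C_T\C_b\cap L^\infty_T\C_B^\gamma$ in \cite{IPRT}.
\end{itemize}

\begin{assumption}\label{ass:data}
Let $\beta\in(0,1/2)$ and $\eps\in(0,1-2\beta)$.
\begin{itemize}
\item[(i)] $b\in\X^{-\beta}$.
\item[(ii)] $u^0$ is a probability density and belongs to $\C_B^{\beta+\eps}$.
\item[(iii)] $F$ is Lipschitz, and $\tilde F$ is differentiable with bounded Lipschitz derivative.
\end{itemize}
\end{assumption}

These hypotheses are slightly weaker than those of \cite{IPRT}, where $d<N$, $b\in C_T\C_B^{-\beta}$, and $F'$ is also required to exist and be Lipschitz. The martingale problem MKMP$(F,b,u^0)$ associated with \eqref{eq:mkv} is recalled in Definition \ref{def:MKMP}.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:B} and \ref{ass:data}, MKMP$(F,b,u^0)$ has a unique solution. Its density $u$ belongs to $\Y^{\beta+\eps}$ and is the mild solution of \eqref{eq:fp}.
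\end{theorem}

The \emph{first step} of the proof is analytic. Equation \eqref{eq:fp}, its linear version and \eqref{eq:back} are Volterra equations of the same type, and Lemma \ref{lem:fix} solves all three.

The \emph{second step} links these equations to the SDE when the drift is smooth. We do this on the Picard iterates rather than on their limits. The backward iterates are smooth, so the ordinary It\^o formula applies to them. The forward iterates converge in total variation to the law of the process. These two observations replace the intrinsic H\"older theory, the fundamental solutions and the superposition principle of \cite{Fig} that are used in \cite{IPRT}.

The \emph{final step} removes the smoothing. We prove tightness for the integral of the drift alone, so the initial law plays no role. This avoids the Zvonkin map, moment assumptions and the disintegration of solutions. Only linear equations are ever regularized.

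Section \ref{sec:tools} collects the analytical tools. Sections \ref{sec:FP} and \ref{sec:back} treat the forward and backward equations, and Section \ref{sec:SDE} the martingale problems. The Schauder estimate is proved in Appendix \ref{app}.

\section{Analytical tools}\label{sec:tools}

Assumption \ref{ass:B} is in force from now on. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Anisotropic Besov spaces}\label{sec:besov}

Set
\[
D_\lambda z:=(\lambda z_0,\lambda^3z_1,\dots,\lambda^{2r+1}z_r),\qquad |z|_B:=\sum_{i=0}^r|z_i|^{1/(2i+1)} .
\]
Then $|\cdot|_B$ is subadditive and $|D_\lambda z|_B=\lambda|z|_B$. Fix a smooth even function $\chi\ge0$, equal to $1$ on $\{|\xi|_B\le1/2\}$ and supported in $\{|\xi|_B\le2/3\}$. For $n\ge-1$, let $S_n$ be the Fourier multiplier with symbol $\chi\circ D_{2^{-n-1}}$. Put $\Delta_{-1}:=S_{-1}$ and $\Delta_j:=S_j-S_{j-1}$ for $j\ge0$. The space $\C_B^\gamma$ consists of the $f\in\Sc'$ with
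\[
\|f\|_\gamma:=\sup_{j\ge-1}2^{j\gamma}\|\Delta_jf\|_\infty<\infty .
\]
As usual, another choice of $\chi$ gives an equivalent norm.

The operators $S_j$ and $\Delta_j$ are uniformly bounded on $L^\infty$. Their symbols are supported in $\{|\xi|_B\le2^{j+1}\}$, and for $j\ge0$ the symbol of $\Delta_j$ vanishes on $\{|\xi|_B\le2^{j-1}\}$.

Let $f$ be bounded with spectrum in $\{|\xi|_B\le\lambda\}$. Then $f\circ D_{1/\lambda}$ equals its convolution with a fixed Schwartz function, so each of its derivatives is bounded by $C\|f\|_\infty$. This gives Bernstein's inequalities
\begin{equation}\label{eq:bern}
\|\nabla_vf\|_\infty\le C\lambda\|f\|_\infty,\qquad |f(z+h)-f(z)|\le C\min(1,\lambda|h|_B)\,\|f\|_\infty .
\end{equation}

Call a function on $[0,T]\times\R^N$ \emph{regular} if it is bounded and jointly continuous, together with all its space derivatives. We record some standard consequences of the definitions.
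\begin{itemize}
\item $\X^\gamma$ is a Banach space that decreases with $\gamma$ and contains the regular functions. The operator $\nabla_v$ is bounded from $\C_B^{\gamma+1}$ to $\C_B^{\gamma}$.
\item If $f\in\X^\gamma$, the functions $S_nf$ are regular, are bounded in $\X^\gamma$, and converge to $f$ in $\X^{\gamma'}$ for every $\gamma'<\gamma$.
\item If $\gamma>0$, then $\|f\|_{-\gamma}\le C\|f\|_\infty\le C\|f\|_\gamma$ and $\|f-S_nf\|_\infty\le C2^{-n\gamma}\|f\|_\gamma$. In this case $\X^\gamma$ is the set of jointly continuous functions with $\|f\|_{T,\gamma}<\infty$.
\end{itemize}

The next two lemmas are classical (see \cite[Chapter 2]{BCD} for the isotropic case). We include their proofs.

\begin{lemma}\label{lem:holder}
For $0<\alpha<1$, the norm $\|f\|_\alpha$ is equivalent to $\|f\|_\infty+\sup_{z,\,h\ne0}|f(z+h)-f(z)|/|h|_B^\alpha$. In particular $\C_B^\alpha$ is an algebra. If $\Phi$ is Lipschitz, then $\|\Phi(f)\|_\alpha\le C(|\Phi(0)|+\|f\|_\alpha)$, and $\Phi$ maps $\X^\alpha$ to itself.
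\end{lemma}

\begin{proof}
By \eqref{eq:bern},
\[
|f(z+h)-f(z)|\le C\|f\|_\alpha\sum_j2^{-j\alpha}\min(1,2^j|h|_B)\le C\|f\|_\alpha|h|_B^\alpha .
\]
Conversely, there is $k\in\Sc$ with $\int k=0$ such that $\Delta_jf(z)=\int k(y)\big(f(z-D_{2^{-j}}y)-f(z)\big)dy$ for all $j\ge0$. This is at most $C2^{-j\alpha}$ times the H\"older seminorm. The remaining claims are clear for the H\"older norm.
\end{proof}

\begin{lemma}[Bony's product]\label{lem:prod}
Let $0<\beta<\alpha<1$, $f,f'\in\C_B^\alpha$ and $a\in\C_B^{-\beta}$. The series $fa:=\sum_jf\,\Delta_ja$ converges in $\C_B^{-\beta'}$ for every $\beta'>\beta$, and
\[
\|fa\|_{-\beta}\le C\|f\|_\alpha\|a\|_{-\beta},\qquad f(f'a)=(ff')a .
\]
The product maps $\X^\alpha\times\X^{-\beta}$ to $\X^{-\beta}$.
\end{lemma}

\begin{proof}
If $j\ge k+4$, the spectrum of $(S_{j-4}f)\,\Delta_ja$ lies in $\{|\xi|_B\ge2^{j-2}\}$, so $\Delta_k(f\Delta_ja)=\Delta_k\big((f-S_{j-4}f)\Delta_ja\big)$. Therefore
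\[
\sum_j\|\Delta_k(f\Delta_ja)\|_\infty\le C\|f\|_\alpha\|a\|_{-\beta}\Big(\sum_{j<k+4}2^{j\beta}+\sum_{j\ge k+4}2^{j(\beta-\alpha)}\Big)\le C2^{k\beta}\|f\|_\alpha\|a\|_{-\beta}.
\]
The same computation with $\beta'\in(\beta,\alpha)$ bounds the terms $j>n$ of the series by $C2^{-n(\beta'-\beta)}\|f\|_\alpha\|a\|_{-\beta}$ in $\C_B^{-\beta'}$. This proves the convergence and the estimate.

For time-dependent $f$ and $a$, the partial sums are jointly continuous and converge uniformly in $t$, so $fa\in\X^{-\beta}$. When the second factor is H\"older continuous, the product is the pointwise one. Hence $f(f'S_na)=(ff')S_na$, and we let $n\to\infty$ in $\C_B^{-\beta'}$.
\end{proof}

\subsection{The semigroups and Schauder's estimate}

Let $\Gamma_t$ be the centred Gaussian density with covariance
\[
\Sigma(t):=\int_0^te^{sB}\sigma\sigma^\top e^{sB^\top}ds ,
\]
which is positive definite for $t>0$ (see Appendix \ref{app}). The semigroup of $\A$ is
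\begin{equation}\label{eq:P}
P_tf=(\Gamma_t*f)\circ e^{tB},\qquad P_0f=f,
\end{equation}
and $P_t'$ denotes its adjoint. On the Fourier side one sees that both map $[0,T]\times\Sc$ continuously to $\Sc$. They act on $\Sc'$ by duality. If $f$ and all its derivatives are bounded, then $\partial_tP_tf=\A P_tf$ in the classical sense.

\begin{theorem}\label{thm:schauder}
Let $\gamma'>0$ and $\gamma\le\gamma'$. Then
\[
\|P_tf\|_{\gamma'}+\|P'_tf\|_{\gamma'}\le C\,t^{-(\gamma'-\gamma)/2}\|f\|_\gamma,\qquad 0<t\le T,\quad f\in\C_B^\gamma .
\]
\end{theorem}

The proof is in Appendix \ref{app}.

\begin{remark}
We work in $\X^\gamma$ because the semigroups are not strongly continuous on $\C_b$. For $N=2$, $B(v,x)=(0,v)$ and $f=\cos x$, we have $P'_tf=e^{-t^3/6}\cos(x-tv)$, so $\|P'_tf-f\|_\infty>1$ for all $t>0$. Thus the continuity stated in \cite[Lemma 3.14]{IPRT} needs an extra condition, such as decay at infinity. We check membership of $\Y^\gamma$ directly in the two places where the definitions require it.
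\end{remark}

\subsection{A fixed-point lemma}

From now on $\beta\in(0,1/2)$, and $\alpha$ is an arbitrary number in $(\beta,1-\beta)$. We choose $\beta'$ and define $\theta$ and $\kappa$ by
\[
\beta<\beta'<\min(\alpha,1-\alpha),\qquad \theta:=\frac{1+\alpha+\beta'}2<1,\qquad \kappa(\varrho):=\int_0^Te^{-\varrho s}s^{-\theta}ds .
\]
Note that $\kappa(\varrho)\to0$ as $\varrho\to\infty$.

Let $Q$ be either $P$ or $P'$, and let $\gamma>0$. By Theorem \ref{thm:schauder}, $t\mapsto Q_tf$ belongs to $\X^\gamma$ when $f\in\C_B^\gamma$. For $h\in\X^{\gamma-2\theta}$, define $(\V h)_t:=\int_0^tQ_{t-s}h_s\,ds$ by testing against $\varphi\in\Sc$. The tested integrand is continuous in $(s,t)$, by the Banach--Steinhaus theorem. Applying Theorem \ref{thm:schauder} under the integral, we obtain $\V h\in\X^\gamma$ and
\begin{equation}\label{eq:V}
\|(\V h)_t\|_\gamma\le C\int_0^t(t-s)^{-\theta}\|h_s\|_{\gamma-2\theta}\,ds .
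\end{equation}

\begin{lemma}\label{lem:fix}
Let $y\in\X^\gamma$, and let $\Psi:\X^\gamma\to\X^{\gamma-2\theta}$ satisfy, for all $t$,
\[
\|\Psi(f)_t\|_{\gamma-2\theta}\le L\|f_t\|_\gamma,\qquad
\|\Psi(f)_t-\Psi(f')_t\|_{\gamma-2\theta}\le L'\|f_t-f'_t\|_\gamma ,
\]
where $L$ is a constant and $L'$ may depend on an upper bound for $\|f\|_{T,\gamma}+\|f'\|_{T,\gamma}$.
\begin{itemize}
\item[(a)] The equation $f=y+\V\Psi(f)$ has a unique solution in $\X^\gamma$. It is the limit in $\X^\gamma$ of the Picard iterates
\[
f^{(0)}=0,\qquad f^{(k+1)}=y+\V\Psi(f^{(k)}).
\]
Moreover $\|f\|_{T,\gamma}\le C\|y\|_{T,\gamma}$, where $C$ depends on $\Psi$ only through $L$.
\item[(b)] Suppose that $\Psi$ and $\Psi^n$ are linear, satisfy the hypotheses with the same $L$, and $\Psi^n(f)\to\Psi(f)$ in $\X^{\gamma-2\theta}$ for every $f$. Then the corresponding solutions satisfy $f^n\to f$ in $\X^\gamma$.
\end{itemize}
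\end{lemma}

\begin{proof}
The norms $N_\varrho(f):=\sup_te^{-\varrho t}\|f_t\|_\gamma$ are all equivalent on $\X^\gamma$. By \eqref{eq:V}, $N_\varrho(\V\Psi(f))\le CL\kappa(\varrho)N_\varrho(f)$. Fix $\varrho$ with $CL\kappa(\varrho)\le1/2$. The closed ball $E:=\{N_\varrho\le2N_\varrho(y)\}$ then contains every solution and is preserved by $J:f\mapsto y+\V\Psi(f)$.

Since $E$ is bounded, one constant $L'$ works on all of $E$. There $N_{\varrho'}(Jf-Jf')\le CL'\kappa(\varrho')N_{\varrho'}(f-f')$, so $J$ is a contraction of $E$ for $N_{\varrho'}$ when $\varrho'$ is large. This proves (a). For (b), apply the bound in (a) to
\[
f-f^n=\V\big(\Psi(f)-\Psi^n(f)\big)+\V\Psi^n(f-f^n).\qedhere
\]
\end{proof}

\section{The singular Fokker--Planck PDE}\label{sec:FP}

The mild forms of \eqref{eq:fp} and of its linear version, with an $\R^d$-valued drift $a$, are
\begin{align}
u_t&=P'_tu^0-\int_0^tP'_{t-s}\dv\big(\tilde F(u_s)b_s\big)\,ds,\label{eq:NFP}\\
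u_t&=P'_tu^0-\int_0^tP'_{t-s}\dv(u_sa_s)\,ds.\label{eq:LFP}
\end{align}

\begin{proposition}\label{prop:FP}
Let $u^0\in\C_B^\alpha$ and $a,b\in\X^{-\beta}$, and let $F$ satisfy Assumption \ref{ass:data}(iii).
\begin{itemize}
\item[(a)] Equation \eqref{eq:NFP} has a unique solution in $\X^\alpha$.
\item[(b)] Equation \eqref{eq:LFP} has a unique solution $u$ in $\X^\alpha$. The solutions $u^n$ with drift $S_na$ converge to $u$ in $\X^\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:fix} with $Q=P'$, $\gamma=\alpha$ and $y_t=P'_tu^0$. Here $\gamma-2\theta=-1-\beta'$.

For (b), take $\Psi(f)=-\dv(fa)$. By Lemma \ref{lem:prod}, $\|\Psi(f)_t\|_{-1-\beta'}\le C\|a\|_{T,-\beta'}\|f_t\|_\alpha$. Since $S_na\to a$ in $\X^{-\beta'}$, both parts of Lemma \ref{lem:fix} apply.

For (a), take $\Psi(f)=-\dv(\tilde F(f)b)$. We have $\tilde F(0)=0$ and
\[
\tilde F(f)-\tilde F(f')=(f-f')\int_0^1\tilde F'\big(f'+s(f-f')\big)\,ds ,
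\]
where $\tilde F$ and $\tilde F'$ are Lipschitz. So Lemma \ref{lem:holder} gives
\[
\|\tilde F(f)\|_\alpha\le C\|f\|_\alpha,\qquad \|\tilde F(f)-\tilde F(f')\|_\alpha\le C(1+\|f\|_\alpha+\|f'\|_\alpha)\|f-f'\|_\alpha .
\]
With Lemma \ref{lem:prod}, these are the two required bounds.
\end{proof}

\section{The singular backward Kolmogorov PDE}\label{sec:back}

The mild form of \eqref{eq:back}, with terminal time $\tau\in(0,T]$, is
\begin{equation}\label{eq:BK}
w_t=P_{\tau-t}\ell-\int_t^\tau P_{s-t}\big(g_s-a_s\cdot\nabla_vw_s\big)\,ds,\qquad 0\le t\le\tau .
\end{equation}
For this equation, the spaces $\X^\gamma$ are taken over $[0,\tau]$.

\begin{proposition}\label{prop:back}
Let $a,g\in\X^{-\beta}$ and $\ell\in\Sc$. Then \eqref{eq:BK} has a unique solution $w\in\X^{1+\alpha}$, and $w$ does not depend on $\alpha$. The solutions $w^n$ with drift $S_na$ converge to $w$ in $\X^{1+\alpha}$. Moreover:
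\begin{itemize}
\item[(a)] If $\ell=0$, then $\|w_t\|_{1+\alpha}\le C(\tau-t)^{1-\theta}\|g\|_{T,-\beta}$. The constant is independent of $\tau$, and depends on $a$ only through an upper bound for $\|a\|_{T,-\beta}$.
\item[(b)] If $a$ and $g$ are regular, the Picard iterates $w^{(k)}$ are regular and $C^1$ in time, converge to $w$ in $\X^{1+\alpha}$, and satisfy
\begin{equation}\label{eq:iter}
\K w^{(k+1)}=g-a\cdot\nabla_vw^{(k)} .
\end{equation}
\item[(c)] If $g\in C_T\Sc$ and $\tau=T$, then $w\in\Y^{1+\alpha}$.
\end{itemize}
\end{proposition}

\begin{proof}
Replace $t$ by $\tau-t$ in $w$, $a$ and $g$. Then \eqref{eq:BK} is the equation of Lemma \ref{lem:fix} with
\[
Q=P,\qquad \gamma=1+\alpha,\qquad \Psi(f)=a\cdot\nabla_vf,\qquad y_t=P_t\ell-(\V g)_t .
\]
Here $\gamma-2\theta=-\beta'$, and Lemma \ref{lem:prod} allows $L=L'=C\|a\|_{T,-\beta'}$. The constants for the interval $[0,T]$ also serve for $[0,\tau]$. This gives existence, uniqueness and $w^n\to w$. Since the spaces $\X^{1+\alpha}$ are nested, $w$ does not depend on $\alpha$.

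(a) Lemma \ref{lem:fix}(a) bounds $w$ in $\X^{1+\alpha}$, and hence $g-a\cdot\nabla_vw$ in $\X^{-\beta}$, by $C\|g\|_{T,-\beta}$. Now apply \eqref{eq:V} to \eqref{eq:BK}.

(b) If $h$ is regular, \eqref{eq:P} shows that $P_{\tau-t}\ell-\int_t^\tau P_{s-t}h_s\,ds$ is regular and $C^1$ in time, and that $\K$ maps it to $h$. Apply this inductively with $h=g-a\cdot\nabla_vw^{(k)}$.

(c) Multiplication by the regular function $S_na$ preserves $C_T\Sc$. So do $\nabla_v$ and the time integral in \eqref{eq:BK}. The Picard iterates for $w^n$ therefore lie in $C_T\Sc\subset C_T\C_b$. They converge uniformly to $w^n$, and $w^n\to w$ uniformly. Hence $w\in C_T\C_b$.
\end{proof}

\begin{remark}
Mild and distributional solutions in $\X^{1+\alpha}$ coincide. In one direction, test the equation against $s\mapsto P'_{s-t}\varphi$, which is a $C^1$ curve in $\Sc$. In the other, test \eqref{eq:BK} against $\varphi$ and differentiate in $t$. We use only the mild form.
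\end{remark}

\section{The singular McKean--Vlasov SDE}\label{sec:SDE}

\subsection{The linear martingale problem}

Let $a\in\X^{-\beta}$, and let $\mu_0$ be a probability measure on $\R^N$. The following definition, which is \cite[Definition 5.1]{IPRT}, gives a meaning to
\begin{equation}\label{eq:SDE}
dZ_t=BZ_t\,dt+\sigma\big(a_t(Z_t)\,dt+dW_t\big),\qquad Z_0\sim\mu_0 .
\end{equation}

\begin{definition}\label{def:MP}
For $g\in C_T\Sc$ and $\ell\in\Sc$, let $w\in\Y^{1+\alpha}$ be the solution of \eqref{eq:BK} with $\tau=T$. A pair $(Z,\Pb)$ \emph{solves} MP$(a,\mu_0)$ if $Z$ is continuous, $Z_0\sim\mu_0$ and, for all such $g$ and $\ell$,
\[
M^w_t(Z):=w_t(Z_t)-w_0(Z_0)-\int_0^tg_s(Z_s)\,ds
\]
is a local martingale in the filtration of $Z$.
\end{definition}

Since $M^w$ is bounded, it is then a martingale. When $a$ is regular, \eqref{eq:SDE} has Lipschitz coefficients and additive noise, so it has a unique strong solution for every $\mu_0$.

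\begin{lemma}\label{lem:smooth}
Let $a$ be regular, and let $Z$ be the strong solution of \eqref{eq:SDE}.
\begin{itemize}
\item[(a)] If $w$ solves \eqref{eq:BK} with $g$ regular and $\ell\in\Sc$, then for $0\le s\le t\le\tau$,
\begin{equation}\label{eq:ito}
w_t(Z_t)-w_s(Z_s)-\int_s^tg_q(Z_q)\,dq=\int_s^t\nabla_vw_q(Z_q)\cdot dW_q .
\end{equation}
\item[(b)] If $\mu_0$ has a density $u^0\in\C_B^\alpha$, then $Z_t$ has density $u_t$, where $u$ solves \eqref{eq:LFP}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By It\^o's formula and \eqref{eq:iter}, identity \eqref{eq:ito} holds for $w^{(k+1)}$, with $g$ replaced by
\[
g+a\cdot\nabla_v\big(w^{(k+1)}-w^{(k)}\big).
\]
As $k\to\infty$, $w^{(k)}\to w$ and $\nabla_vw^{(k)}\to\nabla_vw$ uniformly. This gives \eqref{eq:ito}.

(b) Let $\mu_t$ be the law of $Z_t$, and let $u^{(k)}$ be the Picard iterates for \eqref{eq:LFP}. For $\varphi\in\Sc$ and $s<t$, put $\psi_{s,t}:=a_s\cdot\nabla_vP_{t-s}\varphi\in\Sc$. It\^o's formula for $s\mapsto P_{t-s}\varphi(Z_s)$ and the definition of the iterates give
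\begin{align*}
\pair{\mu_t}{\varphi}&=\pair{u^0}{P_t\varphi}+\int_0^t\pair{\mu_s}{\psi_{s,t}}\,ds,\\
\pair{u^{(k+1)}_t}{\varphi}&=\pair{u^0}{P_t\varphi}+\int_0^t\pair{u^{(k)}_s}{\psi_{s,t}}\,ds .
\end{align*}
By Theorem \ref{thm:schauder}, $\|\psi_{s,t}\|_\infty\le C\|P_{t-s}\varphi\|_{1+\alpha}\le C(t-s)^{-\theta}\|\varphi\|_\infty$, where $C$ depends on $\sup|a|$. Define
\[
\delta_k:=\sup\big\{e^{-\varrho t}|\pair{\mu_t-u^{(k)}_t}{\varphi}|\ :\ t\le T,\ \varphi\in\Sc,\ \|\varphi\|_\infty\le1\big\}.
\]
Then $\delta_0\le1$, and subtracting the two identities yields $\delta_{k+1}\le C\kappa(\varrho)\delta_k$. For large $\varrho$ we get $\delta_k\to0$, so $u^{(k)}_t\to\mu_t$ in $\Sc'$. Since also $u_t^{(k)}\to u_t$ uniformly, $\mu_t=u_t(z)\,dz$.
\end{proof}

\begin{theorem}\label{thm:linear}
For every $a\in\X^{-\beta}$ and every $\mu_0$, MP$(a,\mu_0)$ has a solution, which is unique in law. If $\mu_0$ has a density $u^0\in\C_B^\alpha$, then $Z_t$ has density $u_t$, where $u$ solves \eqref{eq:LFP}, and $u\in\Y^\alpha$.
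\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $(Z,\Pb)$ be a solution. Take $0=t_0<\dots<t_k<T$ and $H=h(Z_{t_0},\dots,Z_{t_k})$ with $h$ bounded and Borel. Choose $\ell=0$ and $g_s=\zeta(s)\varphi$, with $\zeta$ continuous and $\varphi\in\Sc$. The identity $\E[H(M^w_T-M^w_{t_k})]=0$ reads
\[
\int_{t_k}^T\zeta(s)\,\E[H\varphi(Z_s)]\,ds=-\E[Hw_{t_k}(Z_{t_k})].
\]
The right side depends on the solution only through the law of $(Z_{t_0},\dots,Z_{t_k})$. The function $\zeta$ is arbitrary and $s\mapsto\E[H\varphi(Z_s)]$ is continuous. So this law determines that of $(Z_{t_0},\dots,Z_{t_k},Z_s)$ for every $s\in[t_k,T]$. By induction, $a$ and $\mu_0$ determine all finite-dimensional distributions.

\smallskip
\emph{Tightness.} Let $Z^n$ solve \eqref{eq:SDE} with drift $a^n:=S_na$, with the same $Z_0$ and $W$ for all $n$. Put $A^n_t:=\int_0^ta^n_q(Z^n_q)\,dq$. Given $s<\tau\le T$, let $w$ solve \eqref{eq:BK} with drift $a^n$, with $\ell=0$, and with $g$ the $i$-th component of $a^n$. By \eqref{eq:ito},
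\[
(A^n_\tau-A^n_s)_i=-w_s(Z^n_s)-\int_s^\tau\nabla_vw_q(Z^n_q)\cdot dW_q .
\]
The sequence $(a^n)$ is bounded in $\X^{-\beta}$. So Proposition \ref{prop:back}(a) bounds $|w|$ and $|\nabla_vw|$ on $[s,\tau]\times\R^N$ by $C(\tau-s)^{1-\theta}$, uniformly in $n$. The Burkholder--Davis--Gundy inequality then gives, for every $p\ge2$,
\[
\sup_n\E|A^n_\tau-A^n_s|^p\le C_p(\tau-s)^{p(1-\theta)} .
\]
Choose $p$ with $p(1-\theta)>1$. Since $A^n_0=0$, Kolmogorov's criterion shows that $(A^n)$ is tight in $C_T\R^d$. Finally,
\[
Z^n_t=Z_0+\int_0^tBZ^n_s\,ds+\sigma(A^n_t+W_t),
\]
so $Z^n$ is the image of $(Z_0,A^n+W)$ under a fixed continuous map. Hence $(Z^n)$ is tight in $C_T\R^N$.

\smallskip
\emph{Existence.} Let $Z$ be a limit in law of a subsequence of $(Z^n)$. Clearly $Z_0\sim\mu_0$. Let $g,\ell,w$ be as in Definition \ref{def:MP}, and let $w^n$ solve the same equation with drift $a^n$. Let $s<t$, and let $H$ be a bounded continuous function of the path up to time $s$. By \eqref{eq:ito},
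\[
\E\big[H(Z^n)\big(M^{w^n}_t(Z^n)-M^{w^n}_s(Z^n)\big)\big]=0 .
\]
By Proposition \ref{prop:back}, $M_t^{w^n}\to M_t^w$ uniformly on path space, and $M^w_t$ is bounded and continuous there. The identity therefore passes to the limit, and $M^w(Z)$ is a martingale.

\smallskip
\emph{Marginals.} Let $\mu_0=u^0(z)\,dz$ with $u^0\in\C_B^\alpha$. By Lemma \ref{lem:smooth}(b), $Z^n_t$ has density $u^n_t$. By Proposition \ref{prop:FP}(b), $u^n\to u$ uniformly. Hence $Z_t$ has density $u_t$.

As $s\to t$, the probability densities $u_s$ converge pointwise to $u_t$, and thus in $L^1$ by Scheff\'e's lemma. They share a modulus of continuity by Lemma \ref{lem:holder}, so they also converge uniformly. Thus $u\in\Y^\alpha$.
\end{proof}

\subsection{The McKean--Vlasov problem}

The next definition is \cite[Definition 5.14]{IPRT}. Put $\mu_0:=u^0(z)\,dz$. If $u\in\X^\alpha$, then $F(u)b\in\X^{-\beta}$ by Lemmas \ref{lem:holder} and \ref{lem:prod}.

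\begin{definition}\label{def:MKMP}
A triple $(Z,\Pb,u)$ \emph{solves} MKMP$(F,b,u^0)$ if $u\in\Y^{\alpha}$ for some $\alpha>\beta$, $Z_t$ has density $u_t$ for every $t$, and $(Z,\Pb)$ solves MP$(F(u)b,\mu_0)$. \emph{Uniqueness} means that any two solutions have the same $u$ and the same law of $Z$.
\end{definition}

\begin{remark}
By interpolation, $\Y^\gamma\subset C_T\C_B^{\gamma'}$ for $\gamma'<\gamma$. Since the exponent $\alpha$ is free in both definitions, they do not depend on which measurability in time is built into $L^\infty_T\C_B^\gamma$. For the same reason, $F(u)b\in C_T\C_B^{-\beta}$ whenever $b\in C_T\C_B^{-\beta}$, as \cite{IPRT} requires of the drift.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:prod}, $u\,(F(u)b)=\tilde F(u)b$ for every $u\in\X^\alpha$. Hence
\begin{equation}\label{eq:key}
u\text{ solves \eqref{eq:NFP}}\iff u\text{ solves \eqref{eq:LFP} with }a=F(u)b .
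\end{equation}

\emph{Existence.} Take $\alpha=\beta+\eps$. Let $u\in\X^\alpha$ solve \eqref{eq:NFP}, and let $(Z,\Pb)$ solve MP$(F(u)b,\mu_0)$. By \eqref{eq:key}, $u$ is the unique solution of \eqref{eq:LFP} with this drift. Theorem \ref{thm:linear} then shows that $u_t$ is the density of $Z_t$ and that $u\in\Y^{\beta+\eps}$. So $(Z,\Pb,u)$ is a solution.

\emph{Uniqueness.} Let $(\hat Z,\hat\Pb,\hat u)$ be any solution, and choose $\alpha\in(\beta,\beta+\eps]$ with $\hat u\in\Y^\alpha$. By Theorem \ref{thm:linear}, $\hat u$ solves \eqref{eq:LFP} with $a=F(\hat u)b$. By \eqref{eq:key} it solves \eqref{eq:NFP}, so $\hat u=u$ by Proposition \ref{prop:FP}(a). Thus $\hat Z$ and $Z$ solve the same linear martingale problem, and they have the same law by Theorem \ref{thm:linear}.
\end{proof}

\appendix

\section{Proof of Schauder's estimate (Theorem \ref{thm:schauder})}\label{app}

A change of variables shows that $e^{t\operatorname{tr}B}P'_t$ is the semigroup \eqref{eq:P} associated with $-B$. This matrix also satisfies Assumption \ref{ass:B}, so it suffices to treat $P_t$. Fix $t\in(0,T]$ and put $\omega_j:=1+t4^j$. No constant below depends on $t$, $i$, $j$ or $f$.

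\medskip\noindent
\emph{Step 1: scaling.} Assumption \ref{ass:B} implies that $\Sigma(t)$ is positive definite. Indeed, $B^k\sigma$ has zero blocks below the $k$-th, and its $k$-th block $B_{k,k-1}\cdots B_{1,0}$ is surjective. So the ranges of $\sigma,B\sigma,\dots,B^r\sigma$ span $\R^N$. If $\xi\cdot\Sigma(t)\xi=0$, then $\sigma^\top e^{sB^\top}\xi=0$ for all $s\le t$, and differentiating at $s=0$ gives $\xi=0$.

The matrix $B_\lambda:=\lambda^{-2}D_\lambda BD_\lambda^{-1}$ has blocks $\lambda^{2(i-j-1)}B_{ij}$. It is thus a polynomial in $\lambda^{-2}$, with the same subdiagonal blocks as $B$. For $\lambda\ge\min(1,T^{-1/2})$ it stays in a compact set of matrices satisfying Assumption \ref{ass:B}. If $\Sigma_\lambda$ is the covariance built from $B_\lambda$, it follows that $cI\le\Sigma_\lambda(1)\le CI$. Since $D_\lambda\sigma=\lambda\sigma$, we also have
\[
D_\lambda e^{tB}D_\lambda^{-1}=e^{t\lambda^2B_\lambda},\qquad D_\lambda\Sigma(t)D_\lambda=\Sigma_\lambda(t\lambda^2).
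\]

Let $\mu\ge1$ and $s:=\mu\sqrt t$. If $s\le1$, use the first identity with $\lambda=\mu$. If $s\ge1$, use both with $\lambda=t^{-1/2}$ and write $D_\mu=D_sD_\lambda$. We obtain
\begin{align}
&\|D_\mu e^{tB}D_\mu^{-1}\|\le C(1+s^2)^r,\label{eq:flow}\\
&cs^2I\le D_\mu\Sigma(t)D_\mu\le Cs^{4r+2}I\qquad\text{if }s\ge1.\label{eq:cov}
\end{align}

\medskip\noindent
\emph{Step 2: the Gaussian damps each block.} We claim that, for every $M>0$,
\begin{equation}\label{eq:damp}
\|P_t\Delta_jf\|_\infty=\|\Gamma_t*\Delta_jf\|_\infty\le C_M\,\omega_j^{-M}\|\Delta_jf\|_\infty .
\end{equation}
If $j=-1$ or $t4^j\le1$, then $\omega_j\le2+T$, and the claim follows from $\|\Gamma_t\|_{L^1}=1$.

Otherwise let $\mu=2^j$, so that $s>1$. Fix $\eta\in C_c^\infty(\R^N\setminus\{0\})$ equal to $1$ on $\{1/2\le|\xi|_B\le2\}$. On $\Delta_jf$, convolution with $\Gamma_t$ acts as the Fourier multiplier $\phi\circ D_\mu^{-1}$, where
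\[
\phi(\xi):=\eta(\xi)\exp\big(-\tfrac12\,\xi\cdot D_\mu\Sigma(t)D_\mu\,\xi\big).
\]
By \eqref{eq:cov}, the derivatives of $\phi$ up to order $2N$ are bounded by a power of $s$ times $Ce^{-cs^2}$, and hence by $C_M\omega_j^{-M}$. Since $\phi$ has a fixed compact support, its inverse Fourier transform is at most $C_M\omega_j^{-M}(1+|z|^2)^{-N}$. The $L^1$ norm of the kernel of a multiplier is unchanged when its symbol is dilated, so \eqref{eq:damp} follows.

\medskip\noindent
\emph{Step 3: the flow spreads each block only polynomially.} Let $\mu=2^{j+1}$. By \eqref{eq:P}, every point of the spectrum of $P_t\Delta_jf$ has the form
\[
e^{tB^\top}D_\mu\xi=D_\mu\big(D_\mu e^{tB}D_\mu^{-1}\big)^\top\xi,\qquad |\xi|_B\le1 .
\]
By \eqref{eq:flow} and the bound $|z|_B\le C(1+|z|)$, this spectrum lies in $\{|\cdot|_B\le C2^j\omega_j^r\}$. Hence $\Delta_iP_t\Delta_jf=0$ unless $2^{i-j}\le C\omega_j^r$. For the remaining pairs $(i,j)$, distinguishing $i\le j$ from $i>j$, we get
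\[
2^{(i-j)\gamma'}\le C\,2^{-|i-j|\gamma'}\omega_j^{2r\gamma'} .
\]
Also $2^{j(\gamma'-\gamma)}\le(\omega_j/t)^{(\gamma'-\gamma)/2}$. Use \eqref{eq:damp} with $M=2r\gamma'+(\gamma'-\gamma)/2+1$, and sum over these $j$:
\begin{align*}
2^{i\gamma'}\|\Delta_iP_tf\|_\infty
&\le C\|f\|_\gamma\sum_{j:\,2^{i-j}\le C\omega_j^r}2^{(i-j)\gamma'}\,2^{j(\gamma'-\gamma)}\,\omega_j^{-M}\\
&\le C\,t^{-(\gamma'-\gamma)/2}\|f\|_\gamma\sum_j2^{-|i-j|\gamma'} .
\end{align*}
Since $\gamma'>0$, the last sum is bounded uniformly in $i$. \qed

\end{document}
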